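\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Boas--Buck $d$-orthogonal polynomials of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, for every $d$, the $d$-orthogonal polynomial sequences with a generating function $A(t)B(xC(t))$ in which $C$ is not linear. None of the three series is prescribed in advance. The recurrence relation yields difference equations for the coefficients of $B$, which a Mellin transform turns into a differential equation with a regular singular point. Four cases arise. In the first a power of $t/C$ is a polynomial, the second is governed by Davenport--Zannier pairs, in the third $C$ is a power of a Schwarz--Christoffel integral, and the fourth involves quotients of Gamma functions. The series $B$ is always a finite sum of hypergeometric series. For $(d+1)$-fold symmetric sequences there are exactly five nonlinear functions $C$, up to a dilation.
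\end{abstract}

\maketitle

\section{Introduction and motivation}

The aim of this paper is to find all the multiple orthogonal polynomials on the step line, for any number of functionals, that have a Boas--Buck generating function with a nonlinear argument.

A sequence of monic polynomials $\{P_n\}_{n\geqslant0}$ with $\deg P_n=n$ is called \emph{$d$-orthogonal} if there are linear functionals $u_0,\ldots,u_{d-1}$ such that $\langle u_j,x^kP_n\rangle$ vanishes for $n>dk+j$ and does not vanish for $n=dk+j$. By a theorem of Van Iseghem \cite{VI} and Maroni \cite{Mar}, this holds if and only if
\begin{equation}\label{rec}
 xP_n(x)=P_{n+1}(x)+\sum_{j=0}^{d}\beta_{n,j}P_{n-j}(x),\qquad n\geqslant0,
\end{equation}
where $P_{-1}=\cdots=P_{-d}=0$ and $\beta_{n,d}\neq0$ for $n\geqslant d$. If \eqref{rec} holds for some $d$, with no condition on $\beta_{n,d}$, we speak of a \emph{finite recurrence relation}. The sequence is of \emph{Boas--Buck type} \cite{BB} if
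\begin{equation}\label{gf}
 A(t)B\bigl(xC(t)\bigr)=\sum_{n\geqslant0}b_nP_n(x)t^n,\qquad B(z)=\sum_{n\geqslant0}b_nz^n,
\end{equation}
for complex formal power series $A=1+O(t)$ and $C=t+O(t^2)$, with $b_0=1$ and all $b_n\neq0$. The substitution $(A(t),C(t))\mapsto(A(at),C(at)/a)$ changes $P_n(x)$ into $a^nP_n(x/a)$. We call it a \emph{dilation}.

Which sequences satisfy both \eqref{rec} and \eqref{gf} is an old question, see the survey \cite{AS}. For $d=1$, Meixner \cite{Mei} answered it when $B=\exp$ (Sheffer polynomials) and Chihara \cite{Chi} when $C=t$ (Brenke polynomials), while $B=(1-z)^{-\lambda}$ was treated in \cite{BD,Dem}. Anshelevich \cite{Ans} described the general problem as wide open. For $d\geqslant2$ the Sheffer case was studied in \cite{BM,CM,Var}, and Riordan arrays in \cite{Bar,He}. Families of Humbert and Jacobi type appear in \cite{LO}. For the Brenke case, Ben Cheikh and Ben Romdhane \cite{BCBR} found the $(d+1)$-fold symmetric solutions, and Chaggara and Gahami \cite{CG} gave a criterion for all $d$ and a full list for $d=2$. As far as we know, the published classifications for $d\geqslant 2$ all fix $B$, or $C$, or a special shape of the generating function. Here $A$, $B$ and $d$ are arbitrary and $C$ is any nonlinear series.

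Our approach has some resemblance to the study of threefold symmetric Hahn-classical polynomials by Loureiro and Van Assche \cite{LVA}. They compare the recurrence relation with a differential relation and reduce the problem to scalar difference equations. They then pass between such equations and differential equations through moments, select solutions by their behavior at the singular points, and separate components by means of rotations. Our difference equations are for the ratios $b_{n-1}/b_n$, in place of the moments of the weights. The rotational symmetry, which is a hypothesis in \cite{LVA}, is forced here by the equations. The use of an operator in $t$ representing multiplication by $x$ is classical in the theory of Sheffer polynomials.

Section \ref{sec2} derives the difference equations and finds the form of their solutions (Theorem \ref{mellin}). Section \ref{sec3} contains the classification (Theorem \ref{main}), followed by an analysis of each of the four cases. Section \ref{sec4} deals with $(d+1)$-fold symmetric sequences. The proofs are uniform in $d$, but our emphasis is on $d\geqslant2$, where Davenport--Zannier pairs and hyperelliptic integrals enter. We do not treat the Brenke case $C=t$, and we do not construct orthogonality measures.

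\section{Boas--Buck sequences with a finite recurrence relation}\label{sec2}

From now on $C\neq t$. We write $\theta=t\,\dd/\dd t$, $\dot G=tG'$ and $\sigma_\rho G(t)=G(\rho t)$, and $[t^k]G$ is the coefficient of $t^k$ in $G$. Set
\[
 f(n)=\frac{b_{n-1}}{b_n},\quad f(0)=0,\qquad \varphi=\frac tC,\qquad \kappa=\frac{C}{\dot C},\qquad h=-\kappa\,\frac{\dot A}{A}.
\]
Then $\varphi$ and $\kappa$ are not constant, and
\begin{equation}\label{phikappa}
 \dot\varphi/\varphi=1-1/\kappa .
\end{equation}
The set $\G=\{\rho\neq0: C(\rho t)=\rho\,C(t)\}$ is the group of $m$th roots of unity for some $m\geqslant1$, and it leaves $\varphi$ and $\kappa$ invariant. For $\rho\in\G$ we put
\begin{equation}\label{R}
 R_\rho(t)=\varphi(t)\frac{A(t)}{A(\rho t)},\qquad\text{so that}\qquad \prod_{i=0}^{m-1}R_\rho(\rho^it)=\varphi(t)^m .
\end{equation}

For $n\in\CC$ let $e_n=AC^n=t^nA\varphi^{-n}$. Every series in $t^\xi\CC((t))$ has a unique expansion in the $e_n$ with $n\in\xi+\ZZ$. Such a series is called \emph{finite} if it contains finitely many powers of $t$. We have
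\[
 e_n=\sum_{i\geqslant0}a_i(n)t^{n+i},\qquad t^n=\sum_{i\geqslant0}\tilde a_i(n)e_{n+i},
\]
where $a_i(n)=[t^i]A\varphi^{-n}$ and $\tilde a_i(n)$, the coefficient of $C^i$ in $\varphi^n/A$, are polynomials in $n$. For a function $F$ on $\xi+\ZZ$, define two operators termwise by
\[
 J_Fe_n=F(n)e_{n-1},\qquad Ve_n=ne_n .
\]
Then
\begin{equation}\label{comm}
 V=\kappa\theta+h,\qquad J_FV=(V+1)J_F .
\end{equation}
Moreover $J_Ft^n=\sum_{k\geqslant0}(E_kF)(n)\,t^{n+k-1}$, with the difference operators
\begin{equation}\label{Ek}
 (E_kF)(n)=\sum_{i=0}^k\tilde a_i(n)\,a_{k-i}(n+i-1)\,F(n+i).
\end{equation}

\begin{definition}
A function $F$ is \emph{banded} if there is an integer $d$ such that $E_kF=0$ on the domain of $F$ for all $k>d+1$.
\end{definition}

\begin{proposition}\label{basic}
Let $\gamma_k(n)=(E_kf)(n)$ for $n\geqslant0$.
\begin{enumerate}
\item[(a)] The relation \eqref{rec} holds if and only if $\gamma_k\equiv0$ for $k>d+1$. The sequence is then $d$-orthogonal if and only if $\gamma_{d+1}(n)\neq0$ for all $n\geqslant0$.
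\item[(b)] If $\{P_n\}_{n\geqslant0}$ is $d$-orthogonal, then $A$ is not a polynomial.
\item[(c)] If $f$ is banded and $A$ is not a polynomial, then no $e_n$ with $n=0,1,2,\ldots$ is a polynomial.
\end{enumerate}
\end{proposition}

\begin{proof}
The left side of \eqref{gf} is $\sum b_nx^ne_n$, and $J_f$ multiplies it by $x$. Comparing powers of $t$ gives
\begin{equation}\label{recgamma}
 b_n\,xP_n(x)=\sum_{k=0}^{n+1}\gamma_k(n+1-k)\,b_{n+1-k}P_{n+1-k}(x),
\end{equation}
which proves (a). We have $b_nP_n(0)=[t^n]A$. If this vanished for all large $n$, then solving \eqref{rec} repeatedly for its last term would give $P_0(0)=0$. Hence (b) holds. For (c), note that $J_f$ preserves polynomials and $J_f^{\,n}e_n=A/b_n$.
\end{proof}

We will use the following fact \cite[Section 5.6]{PWZ}: hypergeometric sequences whose pairwise quotients are not rational are linearly independent over $\CC(n)$. In particular, if a sum $\sum_\rho\rho^ng_\rho(n)$ with rational $g_\rho$ is annihilated by $E_k$ at all large integers, then each term is annihilated by $E_k$ identically in $n$.

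\begin{lemma}\label{rotation}
If $\rho\neq0$, $g\neq0$ is rational and $F(n)=\rho^ng(n)$ is banded, then $\rho\in\G$.
\end{lemma}

\begin{proof}
The functions $\rho^{-n}(E_kF)(n)$ are rational. Only finitely many are nonzero, and $E_0F=F$ is one of them. Let $\nu$ be their largest degree and let $w_k$ be their coefficients of $n^\nu$ at infinity. Then $w(t)=\sum w_kt^k\neq0$. Apply the second identity in \eqref{comm} to $t^n$ and keep the terms of order $n^{\nu+1}$. This gives $\kappa(\rho t)w(t)=\kappa(t)w(t)$. Hence $C(\rho t)$ and $C(t)$ both solve $\dot y=y/\kappa$, so that $C(\rho t)=\rho\,C(t)$.
\end{proof}

Two special situations need a name.

\begin{definition}\label{special}
If $\varphi$ is a polynomial, $\Lambda$ is the set of all $\eta\in\CC$ such that
\[
 Y_\eta=A\varphi^{1-\eta}\qquad\text{and}\qquad Z_\eta=(\varphi-\dot\varphi)/Y_\eta
\]
are both polynomials. Otherwise $\Lambda=\emptyset$. The pair $(A,C)$ is \emph{exceptional} if, after a dilation,
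\begin{equation}\label{exc}
 C=\frac{t}{(1-t^m)^{1/m}},\qquad A=\prod_{\zeta^m=1}(1-\zeta t)^{\alpha_\zeta},\qquad\text{with all }\alpha_\zeta-\alpha_{\zeta'}\in\ZZ .
\end{equation}
\end{definition}

\begin{lemma}\label{support}
Let $F\neq0$ be banded on $\xi+\ZZ$, and suppose that its support $\Sigma$ has a largest element $\eta$. Then either $\Sigma=\{\eta\}$ and $\eta\in\Lambda$, or $(A,C)$ is exceptional.
\end{lemma}

\begin{proof}
Write $J=J_F$ and $X=1/C$. We have the finite sum
\begin{equation}\label{finsum}
 Jt^n=\sum_{y\in\Sigma,\ y\geqslant n}F(y)\,\tilde a_{y-n}(n)\,e_{y-1}.
\end{equation}
By downward induction, each $e_{y-1}$ with $y\in\Sigma$ is a linear combination of the $Jt^n$ with $y\leqslant n\leqslant\eta$. It is therefore finite, with no exponent beyond $\eta+d$. In particular $e_{\eta-1}=t^{\eta-1}q$, where $q=A\varphi^{1-\eta}$ is a polynomial.

Suppose first that $\Sigma$ is finite. The lowest exponent of a nonzero $Jt^n$ is then bounded below, while the highest is at most $n+d$. So $Jt^n=0$ for all $n$ far enough to the left. Since
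\[
 \tilde a_{y-n}(n)=\Res_{t=0}\frac{t^nC'}{AC^{y+1}},
\]
the series $C'/(AC^{y+1})$ is finite for each $y\in\Sigma$. Hence
\[
 e_{y-1}\,\frac{C'}{AC^{y'+1}}=-X'X^{y'-y}
\]
is a Laurent polynomial for all $y,y'\in\Sigma$. The choice $y=y'$ shows that $X=\varphi/t$ is a Laurent polynomial, so that $\varphi$ is a nonconstant polynomial. At a zero of $\varphi$ the function $X'X^{y'-y}$ has a pole if $y'<y$. Thus $\Sigma=\{\eta\}$. The displayed product with $y=y'=\eta$ shows that $q$ divides $-t^2X'=\varphi-\dot\varphi$, which means that $\eta\in\Lambda$.

Suppose now that $\Sigma$ is infinite, and let $\ell$ be the greatest common divisor of the integers $\eta-y$ with $y\in\Sigma$. As $X^{\eta-y}=e_{y-1}/e_{\eta-1}$, the function $W=X^\ell$ is rational. The series $e_{\eta-1}W^i$ is finite, with exponents bounded above, for infinitely many $i>0$. So $W$ has no pole other than $t=0$, not even at infinity, and it is a monic polynomial of degree $\ell$ in $1/t$.

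By \eqref{finsum}, $Jt^n=e_{\eta-1}\Pi_n(W)$ for a polynomial $\Pi_n$, whose degree is $(\eta-n)/\ell$ when $n\in\Sigma$. Because $F$ is banded, $\Pi_n(W)$ then has at most $d+1$ zeros in $\CC\setminus\{0\}$, counted with multiplicity. Each linear factor $W-w$ has such a zero unless $W-w=t^{-\ell}$. The degrees of the $\Pi_n$ are unbounded, so $W=t^{-\ell}+w$ for some $w$, and $w\neq0$ because $C\neq t$. After a dilation we get $\ell=m$ and $\varphi^m=\kappa=1-t^m$.

Since $A=q\varphi^{\eta-1}$, it remains to show that every zero $p$ of $q$ is a zero of $\kappa$. We have $V=qV_0q^{-1}$ with $V_0=\kappa\theta+(\eta-1)t^m$. Put $\tilde J=q^{-1}J$, so that $\tilde JV=(V_0+1)\tilde J$. Each $\tilde Jt^n=t^{\eta-1}\Pi_n(W)$ is finite, with no exponent beyond $n+d$. Hence there are polynomials $w_y$, not all zero, with $[t^{y-1}]\tilde JG=[t^y](w_yG)$ for every series $G$. In terms of these, the commutation relation reads
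\[
 (y\kappa-\dot\kappa+h)\,w_y-\kappa\,\dot w_y=y\,w_y+\mathrm{const}\cdot t^mw_{y-m}.
\]
Assume that $\kappa(p)\neq0$, and let $\mu\geqslant1$ be the multiplicity of $p$ in $q$. Then $h$ has a simple pole at $p$ with residue $-\mu p\kappa(p)$. Choose $y$ such that $s=\ord_pw_y$ is minimal. The left side has order exactly $s-1$ at $p$, because $(\mu+s)p\kappa(p)\neq0$. The right side has order at least $s$. This is a contradiction.
\end{proof}

We can now describe $f$ for large $n$.

\begin{theorem}\label{mellin}
If $f$ is banded and $(A,C)$ is not exceptional, then for all large $n$
\[
 f(n)=\sum_{\rho\in\G}\rho^ng_\rho(n).
\]
Here the $g_\rho$ are rational functions whose poles are simple and lie in $\Lambda$, and every term $\rho^ng_\rho(n)$ is banded.
\end{theorem}

\begin{proof}
Let $S$ be the shift $n\mapsto n+1$. Let $\mathcal I$ be the left ideal generated by the $E_k$ with $k>d+1$ in the ring of difference operators with polynomial coefficients. Every element of $\mathcal I$ annihilates $f$ for large $n$. The formal Mellin transform $F\mapsto\sum_nF(n)z^{-n}$ identifies $S$ with $z$, and $n$ with $-\vartheta$, where $\vartheta=z\,\dd/\dd z$. The left ideal generated by $\mathcal I$ in $\CC(z)[\vartheta]$ has a monic generator $\mathcal M$. Clearing denominators, we find a polynomial $Q\neq0$ with $Q(z)\mathcal M\in\mathcal I$.

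Write $\varphi=1+\varphi_rt^r+\cdots$ with $\varphi_r\neq0$. The polynomials $a_i(n)$ and $\tilde a_i(n)$ have degree at most $i/r$. For $i=lr$ their coefficients of $n^l$ are $(-\varphi_r)^l/l!$ and $\varphi_r^l/l!$. By \eqref{Ek},
\[
 E_{jr}=\frac{\varphi_r^j}{j!}\,n^j(S^r-1)^j+\text{terms of lower degree in }n .
\]
Take $jr>d+1$. As $(z^r-1)^j$ does not vanish at $z=0$, this point is a regular singular point of $E_{jr}$, and hence of its right factor $\mathcal M$. By Frobenius' theory \cite[Chapter 3]{vPS}, $\mathcal M$ has a full basis of solutions, each in some $z^{-\xi}\CC((z))[\log z]$. All of them are annihilated by the $E_k$ with $k>d+1$.

A solution in $z^{-\xi}\CC((z))$ is the transform of a banded function whose support is bounded above. By Lemma \ref{support} it is a multiple of $z^{-\eta}$ with $\eta\in\Lambda$.

Suppose that some solution contains $\log z$. Differentiation with respect to $\log z$ preserves solutions, so there is one of the form
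\[
 \frac{\partial}{\partial\eta}z^{-\eta}+\sum_nF_0(n)z^{-n},
\]
where $\eta\in\Lambda$ and the support of $F_0$ in $\eta+\ZZ$ is bounded above. Apply $E_k$ and take the coefficient of $z^{-\eta}$. We get $a_k'(\eta-1)+(E_kF_0)(\eta)=0$ for $k>d+1$, that is,
\[
 J_{F_0}t^\eta-e_{\eta-1}\log\varphi\quad\text{is finite}.
\]
Now $J_{F_0}t^\eta$ is a finite combination of the $e_{\eta+i}$, and each $t^{-\eta}e_{\eta+i}$ is rational. So $\log\varphi$ is rational, which is impossible for a nonconstant polynomial $\varphi$.

Consequently $\mathcal M=\prod_i(\vartheta+\eta_i)$ for distinct $\eta_i\in\Lambda$, the product being possibly empty. Thus $Q(S)$ annihilates $f(n)\prod_i(n-\eta_i)$ for large $n$, and this sequence is eventually a finite sum of terms $\rho^n\times$ polynomial. By linear independence each resulting term $\rho^ng_\rho(n)$ of $f$ is banded, and Lemma \ref{rotation} gives $\rho\in\G$.
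\end{proof}

To deal with small $n$, we consider expressions $F(n)=\sum_{\rho\in\G}\rho^nF_\rho(n)$ with meromorphic $F_\rho$. We call $F$ banded if each of its terms is banded identically in $n$. The value of $F$ at an integer $j$ means the value at $y=j$ of the meromorphic function $F^{[j]}(y)=\sum_\rho\rho^jF_\rho(y)$.

\begin{lemma}\label{initial}
Suppose that $A$ is not a polynomial, that $F$ is banded, and that $f(n)=F(n)$ for large $n$. Suppose also that whenever some $F_\rho$ has a pole at an integer $n$, this pole is simple, $e_{n-1}$ is finite and $\varphi$ is algebraic. Then $f$ is banded if and only if
\begin{equation}\label{init}
\begin{gathered}
 F(n)\ \text{is finite for }n\geqslant0,\qquad f(n)=F(n)\ \text{for }n\geqslant1,\\
 F(0)\,A/C\ \text{is a Laurent polynomial}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{init} holds, then $J_ft^n=J_Ft^n$ for $n\geqslant1$ and $J_f1=J_F1-F(0)e_{-1}$. As $e_{-1}=A/C$, the function $f$ is banded.

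Conversely, let $f$ be banded. By Proposition \ref{basic}(c), no $F_\rho$ has a pole at a positive integer. If $n\geqslant1$ were the largest integer with $f(n)\neq F(n)$, then $(J_f-J_F)t^n=(f(n)-F(n))e_{n-1}$ would be a polynomial, again contrary to Proposition \ref{basic}(c). So $f=F$ for $n\geqslant1$.

Since $F$ is banded, for small $y\neq0$ the series
\[
 \varphi^{-y}\Bigl(F^{[0]}(y)\,e_{-1}+\sum_{i\geqslant1}F^{[i]}(y+i)\,\tilde a_i(y)\,e_{i-1}\Bigr)
\]
is a Laurent polynomial whose degree is bounded independently of $y$. Write $F^{[0]}(y)=r_{-1}/y+r_0+O(y)$. The coefficients of $y^{-1}$ and $y^0$ show that $r_{-1}e_{-1}$ and $(r_0-r_{-1}\log\varphi)e_{-1}+J_f1$ are Laurent polynomials, and $J_f1$ is a polynomial. If $r_{-1}\neq0$, then $\log\varphi$ is rational, which is impossible for a nonconstant algebraic $\varphi$. Hence $r_{-1}=0$ and $r_0e_{-1}$ is a Laurent polynomial.
\end{proof}

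\section{Classification of the Boas--Buck $d$-orthogonal sequences}\label{sec3}

We distinguish four kinds of triples $(A,C,F)$. They are allowed to overlap.

\medskip\noindent\textbf{Case A.} There are constants $\lambda_\rho$ and $\lambda_{\rho,\eta}$ such that
\[
 F(n)=\sum_{\rho\in\G}\rho^n\Bigl(\lambda_\rho+\sum_{\eta\in\Lambda}\frac{\lambda_{\rho,\eta}}{n-\eta}\Bigr),
\]
and $\lambda_\rho=0$ unless $R_\rho$ is a polynomial.

\medskip\noindent\textbf{Case B.} The series $\kappa$ is a polynomial with simple zeros, $h$ is rational with all its finite poles among these zeros, and $F(n)=\sum_{\rho\in\G}\rho^ng_\rho(n)$ with polynomials $g_\rho$. Whenever $g_\rho\neq0$, the function $R_\rho$ is rational and the following holds at each zero $p$ of $\kappa$:
\begin{enumerate}
\item[(B1)] if $h$ has a pole of order $l\geqslant1$ at $\rho p$, then $\ord_pR_\rho\geqslant l\deg g_\rho$;
\item[(B2)] otherwise $g_\rho\bigl(h(\rho p)+s\,p\,\kappa'(p)\bigr)=0$ for all integers $s$ with $0\leqslant s<-\ord_pR_\rho$.
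\end{enumerate}

\medskip\noindent\textbf{Case C.} There are an integer $\nu\geqslant1$, a constant $c$ and series $N,A_0=1+O(t)$, with $N^m$ a polynomial and $A_0'/A_0$ rational, such that
\begin{gather*}
 C=u^\nu,\qquad u=\frac1\nu\int_0^t\tau^{1/\nu-1}N(\tau)^{-1/\nu}\,\dd\tau,\qquad A=\varphi^{-c/\nu}A_0,\\
 F(n)=\prod_{j=0}^{\nu-1}(\nu n+c-j)\cdot\sum_{\rho\in\G}\lambda_\rho\rho^n .
\end{gather*}
Whenever $\lambda_\rho\neq0$, put $H(t)=A_0(\rho t)$. Then $q_\rho=NA_0/H$ is a polynomial, and at each $p\neq0$ the following holds, with $M=\ord_pq_\rho$, $\delta=1-\frac1\nu\ord_pN$ and $e=\Res_pH'/H$:
\begin{enumerate}
\item[(C1)] if $H'/H$ has a pole of order $l\geqslant2$ at $p$, then $M\geqslant l\nu$;
\item[(C2)] otherwise each integer $s$ with $0\leqslant s<\nu-M$ is among $e,e+\delta,\ldots,e+(\nu-1)\delta$, and if $M\leqslant\nu-2$ the expansion of $u$ at $p$ contains no logarithm.
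\end{enumerate}
These conditions are empty except at finitely many points.

\medskip\noindent\textbf{Case D.} The pair $(A,C)$ is given by \eqref{exc}. With $\alpha_-$ and $\alpha_+$ the exponents $\alpha_\zeta$ of smallest and largest real part, and with arbitrary polynomials $g_\rho$,
\[
 F(n)=\Gamma_*(n)\sum_{\rho^m=1}\rho^ng_\rho(n),\qquad \Gamma_*(n)=\frac{\Gamma\bigl(\frac{n-1}m-\alpha_-\bigr)}{\Gamma\bigl(\frac nm-\alpha_+\bigr)} .
\]

\begin{theorem}\label{main}
Let $\{P_n\}_{n\geqslant0}$ be given by \eqref{gf} with $C\neq t$, and suppose that $A$ is not a polynomial. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\{P_n\}_{n\geqslant0}$ satisfies a finite recurrence relation.
\item[(b)] After a dilation, there is a function $F$ satisfying \eqref{init} such that $(A,C,F)$ belongs to one of the Cases A, B, C or D.
\end{enumerate}
Consequently, the $d$-orthogonal Boas--Buck sequences with $C\neq t$ are exactly the sequences in (b) for which $\gamma_k\equiv0$ when $k>d+1$ and $\gamma_{d+1}$ has no zero on $n\geqslant0$.
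\end{theorem}

The coefficients $\gamma_k(n)$, and with them $d$ and the last condition, can be read off from the closed formulas \eqref{JA}, \eqref{Jpoly}, \eqref{JC} and \eqref{JD} for $J_F$. We treat the four cases in turn and complete the proof in Section \ref{end}.

\subsection{Case A}

\begin{proposition}\label{propA}
Let $\rho\in\G$. The function $\rho^n$ is banded if and only if $R_\rho$ is a polynomial. The function $\rho^n/(n-\eta)$ is banded for every $\eta\in\Lambda$.
\end{proposition}

\begin{proof}
It suffices to verify that the two operators are
\begin{equation}\label{JA}
 t^{-1}R_\rho\,\sigma_\rho\qquad\text{and}\qquad t^{-1}Y_\eta\,\sigma_\rho\,(\theta-\eta)^{-1}Z_\eta .
\end{equation}
The first formula follows from $\sigma_\rho e_n=\rho^nA(\rho t)C^n$. For the second, observe that
\[
 (\theta-\eta)\bigl(t^n\varphi^{\eta-n}\bigr)=(n-\eta)\,t^n\varphi^{\eta-n-1}(\varphi-\dot\varphi)=(n-\eta)Z_\eta e_n .
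\]
The operator $\sigma_\rho$ multiplies $t^n\varphi^{\eta-n}$ by $\rho^n$, and $t^{n-1}Y_\eta\varphi^{\eta-n}=e_{n-1}$.
\end{proof}

\subsubsection{Particular cases}
The choice $F=n/(n-\eta)$ gives the generating function $Y_\eta(t)(\varphi(t)-xt)^{\eta-1}$. For $Y_\eta=1$ and $\varphi=1+t^3$ these are, up to scaling, the Humbert polynomials discussed in \cite{LO,LVA}.

\subsection{Case B}

We begin with some formulas that also serve for Case C. Let $\rho\in\G$ and $F(n)=\rho^ng(n)$, where $g(n)=n^\nu+g_1n^{\nu-1}+\cdots$ is a polynomial. Put $V_\rho=\kappa\theta+h(\rho t)$. Since $V_\rho$ multiplies $A(\rho t)C^n$ by $n$, we have
\begin{equation}\label{Jpoly}
 J_F=t^{-1}\mathcal D\,\sigma_\rho,\qquad \mathcal D=R_\rho\,g(V_\rho)=q\,\theta^\nu+q_1\theta^{\nu-1}+\cdots .
\end{equation}
The coefficients of $\mathcal D$ are power series, and $F$ is banded if and only if they are polynomials. The first two are given by
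\begin{equation}\label{lead}
 q=R_\rho\kappa^\nu,\qquad \frac{q_1}{q}=\binom\nu2\frac{\dot\kappa}{\kappa}+\frac{\nu\,h(\rho t)+g_1}{\kappa}.
\end{equation}
Put $N=\varphi\kappa^\nu$. Then \eqref{R} and \eqref{phikappa} give
\begin{equation}\label{N}
 N^m=\prod_{i=0}^{m-1}q(\rho^it),\qquad \frac{\dot N}{N}=1-\frac1\kappa+\nu\,\frac{\dot\kappa}{\kappa}.
\end{equation}

\begin{proposition}\label{propB}
Every $F$ in Case B is banded. Conversely, suppose that $\kappa$ is rational and that $F=\sum_{\rho\in\G}\rho^ng_\rho(n)$ is banded, where the $g_\rho$ are polynomials, not all constant. Then $(A,C,F)$ belongs to Case B.
\end{proposition}

\begin{proof}
We start with the converse, and take a term of degree $\nu\geqslant1$. By \eqref{lead} and \eqref{R}, the functions $R_\rho$, $h$ and $\varphi^m$ are rational. By \eqref{phikappa}, the zeros of $\kappa$ are simple and are exactly the zeros and poles of $\varphi^m$ in $\CC$. A pole of $\kappa$ would thus be a pole of the polynomial $N^m=\varphi^m\kappa^{m\nu}$, so $\kappa$ is a polynomial. Where $\kappa\neq0$ we have $N^m\neq0$, hence $q\neq0$, and then $h(\rho t)$ is regular by \eqref{lead}. The zero set of $\kappa$ is invariant under $\G$, so $h$ is regular off this set. By \eqref{lead}, $R_\rho$ is rational for every nonzero term of $F$.

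In both directions it remains to decide when $\mathcal D=R_\rho\,g(V_\rho)$ has no finite pole, given these properties of $\kappa$, $h$ and $R_\rho$. The logarithmic derivative of $R_\rho$ is regular off the zeros of $\kappa$, so only such a zero $p$ matters. Put $\varepsilon=t-p$.

If $h(\rho t)$ has a pole of order $l\geqslant1$ at $p$, then the coefficients of $g(V_\rho)$ have poles of order at most $l\deg g$. The coefficient $g(V_\rho)1$ attains this order, because $\kappa\theta$ does not increase the order of a pole at $p$. This gives (B1).

Otherwise $V_\rho$ acts on $\CC[[\varepsilon]]$, with
\[
 V_\rho\,\varepsilon^s=\bigl(h(\rho p)+s\,p\,\kappa'(p)\bigr)\varepsilon^s+O(\varepsilon^{s+1}).
\]
A differential operator has regular coefficients at $p$ if and only if it preserves $\CC[[\varepsilon]]$. If $R_\rho$ has a pole of order $k$, this means that $g(V_\rho)$ vanishes on $\CC[[\varepsilon]]/(\varepsilon^k)$. The $k$ eigenvalues of $V_\rho$ on this space are distinct, and we obtain (B2).
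\end{proof}

\subsubsection{Particular cases}
Suppose that the term $\rho=1$ is present, so that $C$ is rational, and let $k=\deg\kappa$. From $C'/C=1/(t\kappa)$ we get $C/C(\infty)=P/Q$, where $P$ and $Q$ are coprime monic polynomials of the same degree $D$, the product $PQ$ has $k+1$ distinct zeros, and
\[
 \deg(P-Q)=D-k .
\]
This is the least degree allowed by the Mason--Stothers inequality, that is, $(P,Q)$ is a \emph{Davenport--Zannier pair}. Such pairs are classified by weighted plane trees \cite{PZ,Zan}. Conversely, take such a pair with a simple zero of $P$ at the origin. Then $C'/C$ has $k+1$ simple poles and vanishes to order $k+1$ at infinity, so $\kappa$ is a polynomial.

Each of these pairs does produce $d$-orthogonal polynomials. Take $A=\prod_p(1-t/p)^{\alpha_p}$, the product being over the zeros of $\kappa$, and put $\alpha=\sum_p\alpha_p$. Let $f=g$ be a polynomial with $g(0)=0$ and no positive integer zero. Condition (B2) becomes
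\[
 g\Bigl(\frac{s-\alpha_p}{k_p}\Bigr)=0,\qquad 0\leqslant s<k_p,
\]
for every zero $p\neq0$ of $C$ of multiplicity $k_p$. The highest term of $J_ft^n=C^{-1}g(V)t^n$ shows that
\[
 d=k\deg g,\qquad \gamma_{d+1}(n)=\mathrm{const}\cdot\prod_{j=0}^{\deg g-1}(n+jk-\alpha),
\]
with a nonzero constant. So the sequence is $d$-orthogonal precisely when $\alpha\notin\{0,1,2,\ldots\}$. For example, with $\kappa=(1-t)(1-2t)$, the function
\[
 (1-t)^{a}(1-2t)^{b}\;{}_0F_1\Bigl(-\,;a+1;\frac{x\,t(1-t)}{(1-2t)^2}\Bigr)
\]
generates $4$-orthogonal polynomials whenever neither $-a-1$ nor $a+b$ is a nonnegative integer.

\subsection{Case C}

\begin{proposition}\label{propC}
Every $F$ in Case C is banded. Conversely, suppose that $\kappa$ is not rational and that $F=\sum_{\rho\in\G}\rho^ng_\rho(n)\neq0$ is banded, where the $g_\rho$ are polynomials. Then $(A,C,F)$ belongs to Case C.
\end{proposition}

\begin{proof}
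For $u=C^{1/\nu}$, the identity $N=\varphi\kappa^\nu$ is equivalent to $\nu\dot u=(t/N)^{1/\nu}$, which is the integral formula of Case C. Let $g^*(n)=\prod_{j=0}^{\nu-1}(\nu n+c-j)$, $A_0=A\varphi^{c/\nu}$ and $H(t)=A_0(\rho t)$. Then $e_n=A_0t^{-c/\nu}u^{\nu n+c}$, so the operator belonging to $\rho^ng^*(n)$ is
\begin{equation}\label{JC}
 t^{-1}\mathcal D^*\sigma_\rho=A_0\,t^{-c/\nu}\Bigl(\frac{\dd}{\dd u}\Bigr)^{\nu}t^{c/\nu}H^{-1}\sigma_\rho .
\end{equation}
Expanding, we find $\mathcal D^*=(\nu t)^\nu q_\rho\,\mathcal L$, where $q_\rho=NA_0/H=R_\rho\kappa^\nu$ and
\begin{equation}\label{L}
 \mathcal L=\Bigl(\frac{\dd}{\dd t}-w_{\nu-1}\Bigr)\cdots\Bigl(\frac{\dd}{\dd t}-w_0\Bigr),\qquad w_j=\frac{H'}{H}+j\,\frac{u''}{u'}-\frac{c}{\nu t}.
\end{equation}

\emph{The form of $F$.} Assume the hypotheses of the converse. For each nonzero term, $\dot N/N$ is rational by \eqref{N}. As $\kappa$ is not rational, \eqref{N} shows that $\nu\geqslant1$ and that $\dot\kappa/\kappa$ is not rational. Subtracting the second identity in \eqref{N} for two terms, we see that all nonzero terms have the same degree $\nu$.

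Fix one term, make $g$ monic, and put $c=g_1+(\nu-1)/2$. Then $g-\nu^{-\nu}g^*$ has degree at most $\nu-2$. By \eqref{lead} and \eqref{N},
\[
 \frac{q_1}{q}=\frac{\nu-1}{2}\Bigl(\frac{\dot N}{N}-1\Bigr)+c-\nu\,\frac{\dot H}{H},
\]
so $A_0'/A_0$ is rational. Since $\dot\varphi/\varphi$ is not rational, only one value of $c$ has this property, and $c$ is the same for all terms. By \eqref{L}, $\mathcal D^*$ has rational coefficients. If $g-\nu^{-\nu}g^*$ were a nonzero polynomial of degree $\nu'$, then the leading coefficient of $\mathcal D-\nu^{-\nu}\mathcal D^*$, a nonzero multiple of $q\kappa^{\nu'-\nu}$, would be rational. Then $\dot\kappa/\kappa$ would be rational too. Hence $g=\nu^{-\nu}g^*$.

\emph{The local conditions.} In both directions it remains to decide when $\varepsilon^M\mathcal L$ has regular coefficients at a point $p\neq0$, where $\varepsilon=t-p$. Note that $u''/u'$ has at most a simple pole at $p$, with residue $\delta-1$.

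If $H'/H$ has a pole of order $l\geqslant2$, the coefficients of $\mathcal L$ have poles of order at most $l\nu$, and $\mathcal L1$ attains this order. This gives (C1).

Otherwise the coefficient of $(\dd/\dd t)^i$ in $\varepsilon^M\mathcal L$ has order at least $M-\nu+i$, so that only those with $i<\nu-M$ can have a pole. Furthermore,
\begin{equation}\label{indicial}
 \varepsilon^M\mathcal L\,\varepsilon^s=\prod_{j=0}^{\nu-1}(s-e-j\delta)\;\varepsilon^{s+M-\nu}+O(\varepsilon^{s+M-\nu+1}).
\end{equation}
Thus the first part of (C2) is necessary, and it is sufficient when $M\geqslant\nu-1$.

Let $M\leqslant\nu-2$. The local solutions of $\mathcal Ly=0$ are $t^{-c/\nu}H\,\Pi(u)$, where $\Pi$ is a polynomial of degree less than $\nu$. Suppose that the coefficients are regular. By \eqref{indicial}, for large $s$ the operator $\varepsilon^M\mathcal L$ maps $\varepsilon^s\CC[[\varepsilon]]$ bijectively onto $\varepsilon^{s+M-\nu}\CC[[\varepsilon]]$. Its index on $\CC[[\varepsilon]]$ is therefore $\nu-M\geqslant2$. So it has two independent power series solutions, and they converge because $p$ is a regular singular point. If $u$ contained a logarithm, a circuit around $p$ would add a nonzero constant to $u$, and only solutions with constant $\Pi$ could be single valued. Hence there is no logarithm.

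Conversely, assume (C2). Then $\dd u$ has a primitive $\tilde u$ which is $\varepsilon^\delta$ times a holomorphic unit. Among the solutions $t^{-c/\nu}H\tilde u^j$ there are holomorphic ones of orders $0,1,\ldots,\nu-M-1$. Inserting them in the equation gives a linear system for the coefficients with $i<\nu-M$. Its right side is holomorphic, and its determinant is a Wronskian which does not vanish at $p$. So these coefficients are regular as well.
\end{proof}

\subsubsection{Particular cases}
Suppose that only $\rho=1$ occurs, so that $N$ is a polynomial, and take $A_0=\prod_p(1-t/p)^{e_p}$ over the zeros of $N$. A zero of multiplicity $M\geqslant\nu$ imposes no condition. For $M<\nu$ we have $\delta=1-M/\nu$, and (C2) says that
\[
 M=\nu\Bigl(1-\frac1k\Bigr)\quad\text{for a divisor $k$ of $\nu$},\qquad e_p\in\Bigl\{0,-\frac1k,\ldots,-\frac{k-1}k\Bigr\}.
\]
For $c\in\{0,\ldots,\nu-1\}$ we have $F(0)=0$, and \eqref{JC} gives $d=\deg N-1$ with
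\[
 \gamma_{d+1}(n)=\mathrm{const}\cdot\prod_{j=0}^{\nu-1}\Bigl(\nu n+c+jd-\nu\sum_pe_p\Bigr).
\]
The value $\nu=1$ gives Sheffer polynomials. When $\deg N=2$, generating functions of this kind are known from the Stieltjes--Carlitz polynomials \cite{Car} and from the polynomials attached to Dixon's elliptic functions \cite{CF,GLRV}.

\subsection{Case D}

\begin{proposition}\label{propD}
Let $(A,C)$ be given by \eqref{exc}. Every $F$ in Case D is banded. If $f$ is banded, then it agrees for large $n$ with such an $F$.
\end{proposition}

\begin{proof}
Let $K_F^{\alpha,\beta}$ be the operator $(1-t^m)^\alpha C^n\mapsto F(n)(1-t^m)^\beta C^{n-1}$. From $1+C^m=1/(1-t^m)$ we obtain
\[
 t^n=\sum_{i\geqslant0}\frac{(-1)^i}{i!}\Bigl(\frac nm-\alpha\Bigr)_i(1-t^m)^\alpha C^{n+mi}.
\]
A second use of the binomial series gives
\begin{equation}\label{K}
 K_F^{\alpha,\beta}t^n=\sum_{k\geqslant0}\frac{\Gamma\bigl(\frac{n-1}m-\beta+k\bigr)}{k!\,\Gamma\bigl(\frac nm-\alpha\bigr)}\Bigl(\sum_{i=0}^k(-1)^i\binom ki\widehat F(n+mi)\Bigr)t^{n-1+mk},
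\end{equation}
where $\widehat F(n)=F(n)\,\Gamma(\frac nm-\alpha)/\Gamma(\frac{n-1}m-\beta)$. Call an operator \emph{eventually banded} if, for some $d$ and all large integers $n$, its value on $t^n$ has no exponent beyond $n+d$. By \eqref{K}, $K_F^{\alpha,\beta}$ is eventually banded if and only if $\widehat F$ is eventually a polynomial on each residue class modulo $m$.

The functions $U_+=(1-t^m)^{\alpha_+}/A$ and $U_-=A/(1-t^m)^{\alpha_-}$ are polynomials. Both divide $(1-t^m)^{\alpha_+-\alpha_-}$, and neither is divisible by $1-t^m$. We have
\begin{equation}\label{JD}
 J_F=U_-\,K_F^{\alpha_+,\alpha_-}\,U_+ .
\end{equation}
Together with \eqref{K}, this proves the first claim. It also proves the second when $m=1$, since then $U_\pm=1$.

Let $m\geqslant2$ and let $f$ be banded. Multiply \eqref{JD} on both sides by polynomials which complete $U_\pm$ to $(1-t^m)^{\alpha_+-\alpha_-}$. We find that $K_f^{\alpha_-,\alpha_+}$ is eventually banded. Hence $f/\Gamma_*$ is eventually rational on each residue class.

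Let $f_j$ be equal to $f$ on the class of $j$ and to zero elsewhere. For large $n$ in a fixed class, $(E_kf)(n)$ is a sum of rational multiples of $\Gamma_*(n+i)$ with $0\leqslant i<m$, and the $i$th summand is $(E_kf_{n+i})(n)$. Along this class, $\Gamma_*(n+i)$ is hypergeometric with ratio
\[
 \frac{\Gamma_*(n+i+m)}{\Gamma_*(n+i)}=\frac{n+i-1-m\alpha_-}{n+i-m\alpha_+}.
\]
If the quotient of the sequences with indices $i$ and $i'$ were rational, the zeros and poles of these ratios would have to cancel modulo $m$. This would require $\{i-1,i'\}\equiv\{i,i'-1\}$ modulo $m$, which is false for $i\neq i'$. By linear independence, $E_kf=0$ implies $E_kf_j=0$ for large $n$. So each $J_{f_j}$ is eventually banded.

Write $U_\pm=\sum_{i=0}^{m-1}t^iU_{\pm,i}(t^m)$ and $K_j=K_{f_j}^{\alpha_+,\alpha_-}$. The operator $K_j$ annihilates $t^n$ unless $n\equiv j$, and its values contain only exponents congruent to $j-1$. Sorting exponents modulo $m$ in \eqref{JD}, we see that every $U_{-,i}(t^m)K_jU_{+,i'}(t^m)$ is eventually banded. For each sign, the polynomials $U_{\pm,i}$ have no common zero, for otherwise $1-t^m$ would divide $U_\pm$. By B\'ezout's identity $K_j$ is eventually banded, and so $f/\Gamma_*$ is eventually a polynomial on each class.
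\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

In all four cases $F$ is banded, by Propositions \ref{propA}--\ref{propD}. It also meets the hypothesis of Lemma \ref{initial} on poles. Indeed, poles occur only in Cases A and D, where they are simple and $\varphi$ is algebraic. At $\eta\in\Lambda$ we have $e_{\eta-1}=t^{\eta-1}Y_\eta$. At a pole $n$ of $\Gamma_*$, the exponents in
\[
 e_{n-1}=t^{n-1}\prod_\zeta(1-\zeta t)^{\alpha_\zeta-(n-1)/m}
\]
are nonnegative integers. Thus (b) implies (a), by Lemma \ref{initial} and Proposition \ref{basic}(a).

Assume (a). By Lemma \ref{initial} it suffices to find $F$, in one of the four cases, with $f=F$ for large $n$. If $(A,C)$ is exceptional, Proposition \ref{propD} provides it. Otherwise we take $F$ from Theorem \ref{mellin}. The polar parts of its terms are banded by Proposition \ref{propA}, hence so are the polynomial parts. There are three possibilities.
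\begin{itemize}
\item All the polynomial parts are constant. Then we are in Case A.
\item Some polynomial part is not constant, and $\kappa$ is not rational. Then $\Lambda=\emptyset$, and Proposition \ref{propC} gives Case C.
\item Some polynomial part is not constant, and $\kappa$ is rational. By Proposition \ref{propB} we are in Case B, provided that $\Lambda=\emptyset$. If $\eta\in\Lambda$, then $\varphi$ is a polynomial and $\kappa=\varphi/(\varphi-\dot\varphi)$ is a nonconstant polynomial, which forces $\deg\varphi=1$. Then $Y_\eta=1$ and $(A,C)$ is exceptional, contrary to our assumption.
\end{itemize}
The last sentence of the theorem follows from Proposition \ref{basic}(a) and (b). \qed

\begin{corollary}
If a Boas--Buck sequence with $C\neq t$ is $d$-orthogonal, then $B(z)=\sum_{j=0}^{m-1}b_jz^jB_j(z^m)$, where each $B_j$ is a generalized hypergeometric series ${}_pF_q$ of a constant multiple of its argument.
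\end{corollary}

\begin{proof}
We have $b_n/b_{n+m}=F(n+1)\cdots F(n+m)$ for $n\geqslant0$. This is rational in $n$ on each residue class modulo $m$. In Cases A--C this is clear, and in Case D the product of the Gamma quotients telescopes because $\alpha_+-\alpha_-\in\ZZ$.
\end{proof}

So the basic hypergeometric series $B$ found in the Brenke case \cite{BCBR,CG,Chi} have no counterpart for nonlinear $C$, whatever the value of $d$.

\section{The $(d+1)$-fold symmetric sequences}\label{sec4}

Put $L=d+1$, $T=t^L$ and $\omega=e^{2\pi i/L}$. A sequence is \emph{$L$-fold symmetric} if $P_n(\omega x)=\omega^nP_n(x)$ for all $n$. The coefficients of $x^0$ and $x^1$ in \eqref{gf} show that this holds exactly when $A$ and $\varphi$ are series in $T$.

\begin{theorem}
Let $\{P_n\}_{n\geqslant0}$ be an $L$-fold symmetric $d$-orthogonal Boas--Buck sequence with $C\neq t$. Then, after a dilation, $C$ is one of
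\begin{gather*}
 C_1=\frac{t}{1-t^L},\qquad C_2=\frac{t}{(1-t^L)^{1/L}},\qquad C_3=\int_0^t\frac{\dd\tau}{1-\tau^L},\\
 C_4=\Bigl(\frac12\int_0^t\frac{\dd\tau}{\sqrt{\tau(1-\tau^L)}}\Bigr)^2,\qquad C_5=\int_0^t\frac{\dd\tau}{\sqrt{1-\tau^{2L}}}.
\end{gather*}
All five occur for every $d\geqslant1$.
\end{theorem}

\begin{proof}
Take $F$ as in Theorem \ref{main}. In Cases A--C, linear independence shows that each term $\rho^nF_\rho$ is annihilated by all $E_k$ with $k>L$.

\emph{Case A.} If $F$ has a polar part, then $\varphi$ is a polynomial. If not, $F$ is periodic and $F(0)=f(m)\neq0$, so $A\varphi$ is a polynomial by \eqref{init}. Since some $R_\rho$ is a polynomial, $\varphi$ is then rational, and it is a polynomial by \eqref{R}.

Let $D=\deg\varphi\geqslant L$. By \eqref{R}, a polynomial $R_\rho$ has degree $D$. By \eqref{JA}, $\rho^{-n}E_D(\rho^nF_\rho)$ is a sum of nonzero multiples of $\lambda_\rho$ and of the $\lambda_{\rho,\eta}/(n+\deg Z_\eta-\eta)$. These poles are distinct, because $\deg Z_\eta-\deg Z_{\eta'}=(\eta-\eta')D$ and $D\geqslant2$. So the sum is nonzero for a nonzero term. Hence $D=L$ and $C=C_1$.

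\emph{Case B.} If all the $g_\rho$ are constant, we are in Case A. Otherwise \eqref{phikappa} and \eqref{R} show that $R_\rho$ has degree $1$ at infinity. Then $\deg q=1+\nu\deg\kappa>L$, which is impossible.

\emph{Case C.} Take $\rho$ with $\lambda_\rho\neq0$. Then $q_\rho$ is a polynomial in $T$ of degree at most one, and it is not constant since $C\neq t$. We may assume that $q_\rho=1-T$. If $k$ is the order of $\rho^L$, then $N^k=1-T^k$. As $M\leqslant1$ everywhere, (C2) applies at every point.

For $k=1$ the zeros of $N$ have $M=1$ and $\delta=1-1/\nu$. If $\nu\geqslant3$, then (C2) would make $1/\delta$ an integer, which it is not. So $\nu\leqslant2$, and $C$ is $C_3$ or $C_4$.

For $k\geqslant2$, each zero of $N$ with $T\neq1$ has $M=0$ and $0<\delta<1$. There (C2) forces $\nu=1$ and $e=0$. From $q_\rho=NA_0/H$, the residue of $A_0'/A_0$ at these zeros is $-1/k$. Hence $e=-1/k$ at each zero of $N$ with $\rho^LT\neq1$. For $k\geqslant3$ some zero satisfies both inequalities, a contradiction. Thus $k=2$ and $C=C_5$.

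\emph{Case D.} Here $L$ divides $m$. Use the notation in the proof of Proposition \ref{propD}, and let $s_j$ be the degree of the polynomial $f/\Gamma_*$ on the class of $j$. By \eqref{K} and \eqref{JD}, the largest $k$ for which $E_kf_j$ is not eventually zero equals
\[
 \deg U_++\deg U_-+ms_j=m(\alpha_+-\alpha_-+s_j).
\]
The maximum of these numbers over $j$ is $L$. So $m$ divides $L$, and $C=C_2$.

Finally, formulas \eqref{JA}, \eqref{JC} and \eqref{K} give $J_ft^n=f(n)t^{n-1}+\gamma_L(n)t^{n+d}$ for the following data, in which $\alpha$ is any irrational number:
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c}
 C & A & f(n) & -\gamma_L(n)\\ \hline
 C_1 & (1-T)^{\alpha-1} & \dfrac{n}{n-\alpha} & \dfrac{n+L-\alpha L}{n+L-\alpha}\\
 C_2 & (1-T)^{\alpha} & \dfrac{n\,\Gamma(\frac{n-1}{L}-\alpha)}{\Gamma(\frac nL-\alpha)} & \dfrac{L\,\Gamma(\frac{n+d}{L}-\alpha)}{\Gamma(\frac nL-\alpha)}\\
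 C_3 & (1-T)^{\alpha} & n & n-\alpha L\\
 C_4 & (C_4/t)^{1/2} & 2n(2n+1) & (2n+1)(2n+L)\\
 C_5 & (1+T)^{-1/2} & n\,e^{\pi in/L} & (n+\tfrac L2)\,e^{\pi in/L}
\end{array}
\]
In each row $\gamma_L(n)\neq0$ for all $n\geqslant0$, so the sequence is $d$-orthogonal.
\end{proof}

For $d=2$, the last two rows and \eqref{recgamma} give the threefold symmetric $2$-orthogonal sequences with $P_j=x^j$ for $j\leqslant2$ and, respectively,
\begin{align*}
 P_{n+3}&=xP_{n+2}+(2n+1)(2n+2)(2n+3)^2(2n+4)(2n+5)\,P_n,\\
 P_{n+3}&=xP_{n+2}-(-1)^n(n+1)(n+\tfrac32)(n+2)\,P_n .
\end{align*}
The first is generated by $\sinh\bigl(\sqrt{xC_4(t)}\bigr)/\sqrt{xt}$. The second involves the hyperelliptic integral of $(1-t^6)^{-1/2}$.

\begin{thebibliography}{99}

\bibitem{AS} W. A. Al-Salam, Characterization theorems for orthogonal polynomials, in \emph{Orthogonal Polynomials: Theory and Practice} (Kluwer, 1990), 1--24.

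\bibitem{Ans} M. Anshelevich, A characterization of ultraspherical, Hermite, and Chebyshev polynomials of the first kind, arXiv:1108.0914.

\bibitem{Bar} P. Barry, A note on $d$-Hankel transforms, continued fractions, and Riordan arrays, arXiv:1702.04011.

\bibitem{BCBR} Y. Ben Cheikh and N. Ben Romdhane, On $d$-symmetric $d$-orthogonal polynomials of Brenke type, \emph{J. Math. Anal. Appl.} \textbf{416} (2014).

\bibitem{BB} R. P. Boas and R. C. Buck, \emph{Polynomial Expansions of Analytic Functions} (Springer, 1958).

\bibitem{BM} A. Boukhemis and P. Maroni, Une caract\'erisation des polyn\^omes strictement $1/p$ orthogonaux de type Scheffer. \'Etude du cas $p=2$, \emph{J. Approx. Theory} \textbf{54} (1988).

\bibitem{BD} M. Bo\.zejko and N. Demni, Generating functions of Cauchy--Stieltjes type for orthogonal polynomials, arXiv:0712.0156.

\bibitem{Car} L. Carlitz, Some orthogonal polynomials related to elliptic functions, \emph{Duke Math. J.} \textbf{27} (1960) 443--459.

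\bibitem{CG} H. Chaggara and A. Gahami, Classification of 2-orthogonal polynomials with Brenke type generating functions, arXiv:2310.11734.

\bibitem{CM} H. Chaggara and R. Mbarki, On $d$-orthogonal polynomials of Sheffer type, \emph{J. Difference Equ. Appl.} \textbf{24} (2018).

\bibitem{Chi} T. S. Chihara, Orthogonal polynomials with Brenke type generating functions, \emph{Duke Math. J.} \textbf{35} (1968) 505--517.

\bibitem{CF} E. van Fossen Conrad and P. Flajolet, The Fermat cubic, elliptic functions, continued fractions, and a combinatorial excursion, arXiv:math/0507268.

\bibitem{Dem} N. Demni, Ultraspherical type generating functions for orthogonal polynomials, \emph{Probab. Math. Statist.} \textbf{29} (2009).

\bibitem{GLRV} J. Gilewicz, E. Leopold, A. Ruffing and G. Valent, Some cubic birth and death processes and their related orthogonal polynomials, arXiv:math-ph/0511089.

\bibitem{He} T.-X. He, Riordan array representation of recursive polynomial sequences, orthogonal polynomial sequences, and $d$-orthogonal polynomial sequences, arXiv:2608.28834.

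\bibitem{LO} I. Lamiri and A. Ouni, $d$-orthogonality of Humbert and Jacobi type polynomials, \emph{J. Math. Anal. Appl.} \textbf{341} (2008).

\bibitem{LVA} A. F. Loureiro and W. Van Assche, Threefold symmetric Hahn-classical multiple orthogonal polynomials, \emph{Anal. Appl.} \textbf{18} (2020).

\bibitem{Mar} P. Maroni, L'orthogonalit\'e et les r\'ecurrences de polyn\^omes d'ordre sup\'erieur \`a deux, \emph{Ann. Fac. Sci. Toulouse} \textbf{10} (1989) 105--139.

\bibitem{Mei} J. Meixner, Orthogonale Polynomsysteme mit einer besonderen Gestalt der erzeugenden Funktion, \emph{J. London Math. Soc.} \textbf{9} (1934) 6--13.

\bibitem{PZ} F. Pakovich and A. K. Zvonkin, Minimum degree of the difference of two polynomials over $\mathbb Q$, and weighted plane trees, \emph{Selecta Math.} \textbf{20} (2014).

\bibitem{PWZ} M. Petkov\v sek, H. S. Wilf and D. Zeilberger, \emph{$A=B$} (A K Peters, 1996).

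\bibitem{vPS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations} (Springer, 2003).

\bibitem{VI} J. Van Iseghem, Vector orthogonal relations. Vector QD-algorithm, \emph{J. Comput. Appl. Math.} \textbf{19} (1987) 141--150.

\bibitem{Var} S. Varma, A characterization theorem and its applications for $d$-orthogonality of Sheffer polynomial sets, preprint (2016).

\bibitem{Zan} U. Zannier, On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem, \emph{Acta Arith.} \textbf{71} (1995) 107--137.

\end{thebibliography}

\end{document}
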